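\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\CR}{\mathcal{CR}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lev}{Lev}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Hodge decompositions for Lie algebroids by difference quotients}
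\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of van der Leer Dur\'an's Hodge theorem for elliptic, $q$-convex pre-Lie algebroids on compact manifolds with boundary, including the gain of one derivative and the estimates in families. The proof uses no pseudodifferential calculus and no Sobolev norms of fractional or negative order. The subelliptic estimate is replaced by a bilinear inequality, and the gain of a derivative comes from integrating an inequality for difference quotients over the step size. The resulting bounds are linear in the norms of the deformation parameter, and the solutions depend smoothly on that parameter.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Hodge theory on a compact complex manifold with boundary leads to the $\bar\del$-Neumann problem, whose boundary conditions are not elliptic. Kohn \cite{Ko} solved it by building on an inequality of Morrey \cite{Mo}, now called the basic estimate, and H\"ormander \cite{Ho65} identified the signatures of the Levi form for which that estimate holds. Van der Leer Dur\'an \cite{LD} extended the theory to elliptic pre-Lie algebroids. His main theorem gives a Hodge decomposition in degree $q$ under a condition called $q$-convexity. It also controls the Neumann operator under deformations, as is needed for the neighbourhood theorem of \cite{BCL}.

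Most of the work in that proof lies between the basic estimate and regularity. As in Folland and Kohn \cite{FK}, one first passes to a subelliptic estimate of order $\frac12$ and then climbs the Sobolev scale in half steps, using tangential pseudodifferential operators and nested cut-off functions. To keep track of the deformation, \cite{LD} develops product rules for single and double commutators in Sobolev norms of real order. The subelliptic estimate and the smoothness of weak solutions are taken from \cite{FK}. The closest earlier treatment of families is that of Hamilton \cite{Ha77,Ha79}, who obtained tame estimates for non-coercive problems by combining the analysis of Kohn and Nirenberg \cite{KN} with Moser's inequalities. See \cite{DL} for its use with almost complex structures, and \cite{Up} for recent work on families.

\medskip
In this paper we prove the whole theorem of \cite{LD} by a shorter route. Let $Q$ be the energy form. One integration by parts turns the basic estimate into
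\[
|(\nabla_\xi u,v)|^2\le C\,Q(u,u)\,Q(v,v)
\]
for every vector field $\xi$. This takes the place of both the subelliptic estimate and G\aa rding's inequality. If $\xi$ is tangent to the boundary, its flow defines a global symmetric difference quotient $Y_h$, and a solution of $Q(u,\cdot)=(f,\cdot)$ satisfies
\[
h\|Y_h^{m+1}u\|^2\le C\re(Y_h^mf,Y_h^mu)+C\|u\|_m^2+\text{terms of lower order}.
\]
We integrate over $0<h<\eta$. The left side then controls $m$ derivatives of $u$ along $\xi$, the first term on the right needs only $m-1$ derivatives of $f$, and the second acquires the small factor $\eta$. So the full derivative is gained in one step. Because $Y_h$ is exactly skew-adjoint, the commutator calculus reduces to the fact that $(\alpha-\beta)^2$ divides $(\alpha^m-\beta^m)^2$, and the dependence on the coefficients can be read off directly.

\medskip
The contribution is this passage from the basic estimate to regularity, and several of its ingredients are classical. Difference quotients in boundary regularity go back to Nirenberg \cite{Ni}. Differences along flows were used to measure fractional smoothness in subelliptic problems by H\"ormander \cite{Ho67} and Capogna \cite{Ca}, and integration over the step size is the usual description of Besov norms. Bounding a pairing $(\nabla_\xi u,u)$ by the energy is familiar from the tangential Cauchy--Riemann complex \cite[Ch.V]{FK}. The cancellation of single commutators and elliptic regularization are due to Kohn and Nirenberg \cite{KN}. Our proof of the basic estimate is a condensed form of the argument in \cite{Ho65,FK,LD}. The boundary condition is made independent of the parameter as in \cite{Ha77,LD}, and smooth dependence is derived from uniform estimates as in \cite{KS} and \cite[Sect.I.5.3]{Ha82}. All these steps are carried out below. We quote only the general facts listed at the start of Sect.\ref{s:setup}.

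\medskip
\noindent\textbf{Organization:} Section 1 recalls the definitions and states the theorem. Section 2 sets up the Neumann problem, derives Hodge theory from a regularity property, and proves a criterion for that property (Thm.\ref{criterion}), which is the core of the paper. Section 3 checks the criterion for $q$-convex pre-Lie algebroids.

\section{Lie algebroids}

\subsection{Definitions}

The notions in this section are those of \cite{LD}. Throughout, $M$ is a compact Riemannian manifold with boundary, and $r$ is a smooth real function which is negative in the interior, with $r=0$ and $|dr|=1$ on $\del M$. Vector bundles are complex and carry fixed Hermitian metrics. Smooth means smooth up to the boundary. We write $|\cdot|_k$ for the $C^k$-norm, $\|\cdot\|_k$ for the norm of the Sobolev space $L^2_k$, and $\|\cdot\|=\|\cdot\|_0$. The index $k$ is always a non-negative integer.

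A \textsl{pre-Lie algebroid} is a vector bundle $L$, of rank $l$ say, with a degree one derivation $d_L$ of $C^\infty(\Lambda^\bullet L^*)$. Its \textsl{anchor} $\rho:L\to TM_\C$ is determined by $d_Lg=\rho^*dg$ for functions $g$. An \textsl{$L$-connection} on a bundle $V$ extends $d_L$, by the Leibniz rule, to an operator of degree one on $C^\infty(\Lambda^\bullet L^*\otimes V)$, for which we keep the same name. It is a first-order differential operator, and
\[
d_L(g\vp)=\rho^*dg\wedge\vp+g\,d_L\vp .
\]
If this operator squares to zero, $H^\bullet(L)$ denotes its cohomology on smooth sections.

We call $L$ \textsl{elliptic} if $\rho(L)+\overline{\rho(L)}=TM_\C$. In that case the section $\theta:=\rho^*dr$ of $L^*$ has no zeros on $\del M$.

\subsection{The Levi form}

Let $L$ be elliptic. Its \textsl{Cauchy--Riemann structure} is $\CR:=\Ker\theta\subset L|_{\del M}$. For $x\in\del M$ put
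\[
\mu_x:=T_x\del M_\C\big/\big(\rho(\CR_x)+\overline{\rho(\CR_x)}\big),
\]
and pick $n\in L_x$ with $\theta(n)=1$. If $Z=\rho y+\overline{\rho z}$ is tangent to $\del M$ at $x$, then $\theta(y)=-\overline{\theta(z)}$, so
\begin{equation}\label{class}
Z\equiv\overline{\theta(z)}\,(\overline{\rho n}-\rho n)\quad\text{in }\mu_x .
\end{equation}
Thus $\mu_x$ is spanned by the class of the real vector $i(\overline{\rho n}-\rho n)$, and this class does not depend on $n$.

\begin{defn}
The point $x$ is \textsl{elliptic} if $\mu_x=0$. At a non-elliptic point, the \textsl{Levi form} is the Hermitian form on $\CR_x$ given, for sections $w,w'$ of $\CR$, by
\[
-i[\rho w,\overline{\rho w'}]\equiv\Lev_x(w,w')\cdot i(\overline{\rho n}-\rho n)\quad\text{in }\mu_x .
\]
We call $L$ \textsl{$q$-convex} if at each non-elliptic point $\Lev_x$ has at least $l-q$ positive eigenvalues or at least $q+1$ negative ones.
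\end{defn}

The class of the bracket is sesquilinear over functions, so it depends only on $w(x)$ and $w'(x)$. We will use the definition in the following form.

\begin{lem}\label{levi}
i) If $x$ is elliptic, there are $y,z\in L_x$ with $\rho y+\overline{\rho z}=0$ and $\theta(z)=1$.

ii) If $x$ is non-elliptic and $[\overline{\rho w'},\rho w]=\rho y+\overline{\rho z}$ at $x$, then $\Lev_x(w,w')=\overline{\theta(z)}$.
\end{lem}
\begin{proof}
In case i) we have $\overline{\rho n}-\rho n=\rho c+\overline{\rho c'}$ with $c,c'\in\CR_x$. Take $y=-n-c$ and $z=n-c'$. Part ii) is (\ref{class}).
\end{proof}

\subsection{Families}

Fix bundles $L$, $V$ and $H$. A \textsl{family} assigns to each $\ve$ near $0$ in $C^\infty(H)$ a pre-Lie algebroid structure $L_\ve$ on $L$ and an $L_\ve$-connection on $V$, such that the resulting operator $d_\ve$ is also a differential operator in $\ve$. That is, for some fixed $b$ the coefficients of $d_\ve$ at $x$ are smooth functions of $x$ and of the $b$-jet of $\ve$ at $x$. We write $d^*_{\ve,f}$ for the formal adjoint and put
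\[
\Delta_\ve:=d_\ve d^*_{\ve,f}+d^*_{\ve,f}d_\ve .
\]
As an operator on $L^2$, $d_\ve$ means the closure from smooth sections, and $d_\ve^*$ is its Hilbert space adjoint. Spaces of smooth sections carry the $C^\infty$-topology. A map between them is \textsl{smooth} if all its iterated directional derivatives exist and are jointly continuous.

\subsection{The main result}

\begin{thm}[\cite{LD}, Sect.1.4]\label{main}
Let $q\ge0$ and $E:=\Lambda^qL^*\otimes V$. There is a self-adjoint operator $\square_\ve$ on $L^2(E)$ which equals $\Delta_\ve$ on the smooth sections in its domain. Suppose that $L_0$ is elliptic and $q$-convex. Then there are an open neighbourhood $B$ of $0\in C^\infty(H)$, an integer $a$ and constants $C_k$ with the following properties, for all $\ve\in B$ and $k\ge0$.
\begin{itemize}
\item[1)] If $\vp\in\Dom(\square_\ve)$ and $\square_\ve\vp\in L^2_k$, then $\vp\in L^2_{k+1}$ and
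\begin{equation}\label{est1}
\|\vp\|_{k+1}\le C_k\big(\|\square_\ve\vp\|_k+|\ve|_{k+a}\|\square_\ve\vp\|\big)+C_k\big(1+|\ve|_{k+a}\big)\|\vp\| .
\end{equation}
In particular $\vp$ is smooth whenever $\square_\ve\vp$ is.
\item[2)] The space $\mcH_\ve:=\Ker(\square_\ve)$ is finite-dimensional and consists of smooth sections. The image of $\square_\ve$ is closed, and $L^2(E)=\mcH_\ve\oplus\im(\square_\ve)$ orthogonally.
\end{itemize}
Let $\pi_\ve$ be the orthogonal projection onto $\mcH_\ve$. Let $N_\ve$ be the Neumann operator, which vanishes on $\mcH_\ve$ and inverts $\square_\ve$ on $\mcH_\ve^\perp$.
\begin{itemize}
\item[3)] $N_\ve$ is bounded and self-adjoint, and maps $L^2_k$ boundedly to $L^2_{k+1}$. We have $\square_\ve N_\ve=1-\pi_\ve$ on $L^2(E)$ and $N_\ve\square_\ve=1-\pi_\ve$ on $\Dom(\square_\ve)$.
\item[4)] If $\mcH_0=0$, then $B$ can be chosen so that $\mcH_\ve=0$ and
\begin{equation}\label{est2}
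\|N_\ve\vp\|_{k+1}\le C_k\big(\|\vp\|_k+|\ve|_{k+a}\|\vp\|\big).
\end{equation}
\item[5)] If $d_\ve^2=0$, then $\mcH_\ve=\Ker(d_\ve)\cap\Ker(d_\ve^*)\cong H^q(L_\ve)$, and
\[
L^2(E)=\mcH_\ve\oplus\im(d_\ve)\oplus\im(d_\ve^*)
\]
with closed, orthogonal summands. If moreover $\mcH_\ve=0$ on $B$ and $\vp_\ve\in C^\infty(E)$ is a smooth family with $d_\ve\vp_\ve=0$, then $\psi_\ve:=d_\ve^*N_\ve\vp_\ve$ is a smooth family with $d_\ve\psi_\ve=\vp_\ve$.
\end{itemize}
\end{thm}

\begin{rem}
This is slightly stronger than the statement in \cite{LD}. There $\psi_\ve$ is shown to be $C^1$ in $\ve$, and the bounds are written in terms of
\[
\mathcal L(|\ve|_k;\|\vp\|_j)=\mathit{Poly}(|\ve|_{\lfloor k/2\rfloor+1})\,\|\vp\|_j+\mathit{Poly}(|\ve|_{\lfloor k/2\rfloor+1})\,|\ve|_k\,\|\vp\|_{\lfloor j/2\rfloor+1}.
\]
The right side of (\ref{est1}) is at most $\mathcal L(|\ve|_{k+a};\|\square_\ve\vp\|_k)+\mathcal L(|\ve|_{k+a};\|\vp\|)$, and that of (\ref{est2}) is at most $\mathcal L(|\ve|_{k+a};\|\vp\|_k)$, with constant polynomials. These are the bounds of \cite{LD}. The proof gives $a=b+4$.
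\end{rem}

\section{Elliptic regularity}

\subsection{The Neumann problem}\label{s:setup}

We use the basic theory of Sobolev spaces of integer order (density, traces, and the theorems of Sobolev and Rellich), the spectral theorem, Stone's theorem, and the self-adjoint operator attached to a closed non-negative form. We also use three standard inequalities, see \cite[Sect.II.2.2]{Ha82}. The first is interpolation: if $j=(1-s)i+sk$ with $0\le s\le1$, then
\begin{equation}\label{interp}
|g|_j\le C|g|_i^{1-s}|g|_k^s,\qquad\|u\|_j\le C\|u\|_i^{1-s}\|u\|_k^s .
\end{equation}
The other two follow from it by the product and chain rules:
\begin{equation}\label{moser}
\|gu\|_k\le C\big(|g|_0\|u\|_k+|g|_k\|u\|\big),\qquad|g_\ve|_k\le C(1+|\ve|_{k+j}).
\end{equation}
Here $g_\ve(x)$ is a smooth function of $x$ and the $j$-jet of $\ve$ at $x$, and $|\ve|_j$ lies below a small bound that is independent of $k$. Constants $C$ may depend on the orders of the norms, but not on $\ve$ or on the sections being estimated. We often omit the subscript $\ve$.

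The symbol of a first-order operator $P$ is $\sigma(P,dg):=[P,g]$. Put $e_\ve:=\sigma(d_\ve,dr)=\theta_\ve\wedge(\cdot)$ and let $\iota_\ve$ be its pointwise adjoint. Then
\begin{equation}\label{green}
e^2=\iota^2=0,\qquad e\iota+\iota e=|\theta|^2,\qquad(d_\ve\vp,\psi)=(\vp,d^*_{\ve,f}\psi)+\int_{\del M}\langle\vp,\iota\psi\rangle .
\end{equation}
Where $\theta\neq0$, the orthogonal projection onto $\Ker\iota$ is $p:=|\theta|^{-2}\iota e$. By (\ref{green}), a smooth $\psi$ with $\iota\psi|_{\del M}=0$ lies in $\Dom(d_\ve^*)$, and $d_\ve^*\psi=d^*_{\ve,f}\psi$. On
\[
\mcD_\ve:=\{\vp\in C^\infty(E)\mid\iota_\ve\vp=0\text{ on }\del M\}
\]
consider the form
\[
Q_\ve(\vp,\psi):=(\vp,\psi)+(d_\ve\vp,d_\ve\psi)+(d_\ve^*\vp,d_\ve^*\psi).
\]
It is densely defined and closable. As in \cite{LD}, we let $1+\square_\ve$ be the self-adjoint operator attached to its closure, and put $T_\ve:=(1+\square_\ve)^{-1}$. Thus $T_\ve f$ is the unique $\vp$ in the $Q_\ve$-closure of $\mcD_\ve$ with $Q_\ve(\vp,\psi)=(f,\psi)$ for all $\psi\in\mcD_\ve$. Taking $\psi$ supported in the interior shows that $\square_\ve\vp=\Delta_\ve\vp$ for smooth $\vp\in\Dom(\square_\ve)$. This is the first assertion of Thm.\ref{main}.

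\subsection{From regularity to Hodge theory}

\begin{defn}\label{regular}
The family satisfies \textsl{elliptic regularity} in degree $q$ on an open set $B$ if there is an integer $a$ such that, for all $\ve\in B$, $f\in C^\infty(E)$ and $k\ge0$, we have $T_\ve f\in\mcD_\ve$ and
\begin{equation}\label{T}
\|T_\ve f\|_{k+1}\le C\big(\|f\|_k+|\ve|_{k+a}\|f\|\big).
\end{equation}
\end{defn}

We assume this property for the rest of the subsection. By density, (\ref{T}) extends to $f\in L^2_k$.

\begin{prop}\label{hodge}
Parts 1)--3) of Thm.\ref{main} hold on $B$, and
\begin{equation}\label{domain}
\Dom(\square_\ve)\cap C^\infty(E)=\{\vp\in C^\infty(E)\mid\iota\vp=0\text{ and }\iota d_\ve\vp=0\text{ on }\del M\}.
\end{equation}
\end{prop}
\begin{proof}
If $\square\vp\in L^2_k$, then $k+1$ applications of (\ref{T}) to $\vp=T(\square\vp+\vp)$ show that $\vp\in L^2_{k+1}$. The last of them gives (\ref{est1}) with an extra term $C\|\vp\|_k$, which is absorbed using (\ref{interp}). By Rellich's lemma $T$ is compact, so $\square$ has discrete spectrum with finite multiplicities. This gives 2) and 3), where the bound on $L^2_k$ comes from applying 1) to $\square N\vp=\vp-\pi\vp$.

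A smooth $\vp\in\Dom(\square)$ equals $T(\Delta\vp+\vp)$ and so lies in $\mcD_\ve$. For $\vp,\psi\in\mcD_\ve$, (\ref{green}) gives
\[
Q(\vp,\psi)=(\vp+\Delta\vp,\psi)+\int_{\del M}\langle\iota d_\ve\vp,\psi\rangle .
\]
Hence $\vp\in\Dom(\square)$ if and only if the integral vanishes for all $\psi\in\mcD_\ve$. Since $\iota^2=0$, we may take $\psi=\iota d_\ve\vp$, and (\ref{domain}) follows.
\end{proof}

\begin{prop}\label{complex}
If $d_\ve^2=0$, the first sentence of part 5) holds. Moreover, every smooth $d_\ve$-closed $\vp$ satisfies $\vp=\pi_\ve\vp+d_\ve(d_\ve^*N_\ve\vp)$.
\end{prop}
\begin{proof}
The inclusion $\im(d_\ve)\subset\Ker(d_\ve)$ passes to the closure of $d_\ve$. So $K:=\Ker(d_\ve)\cap\Ker(d_\ve^*)$, $\im(d_\ve)$ and $\im(d_\ve^*)$ are mutually orthogonal. Also $\mcH\subset K$, because $Q(\vp,\vp)=\|\vp\|^2$ on $\mcH$. For smooth $\vp$, applying (\ref{domain}) to $N\vp$ gives
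\begin{equation}\label{three}
\vp=\pi\vp+d_\ve(d^*_{\ve,f}N\vp)+d_\ve^*(d_\ve N\vp).
\end{equation}
Let smooth sections converge in $L^2$. The three summands then converge by orthogonality, and the sections in parentheses converge because $N:L^2\to L^2_1$ is bounded. As $d_\ve$ and $d_\ve^*$ are closed, (\ref{three}) holds on all of $L^2(E)$. Hence $K=\mcH$, and the three orthogonal spaces span $L^2(E)$, which forces each to be closed.

If $\vp$ is smooth and closed, it is orthogonal to $\im(d_\ve^*)$ and the last summand vanishes. So $\mcH\to H^q(L_\ve)$ is onto. It is injective because $\mcH\perp\im(d_\ve)$.
\end{proof}

\subsection{A bilinear criterion for regularity}\label{s:criterion}

In this subsection $E$ and $G$ are arbitrary bundles, $E'\subset E|_{\del M}$ is a subbundle, and $\mcD$ is the space of smooth sections of $E$ with boundary values in $E'$. Choose unitary connections $\nabla$ on $E$ and $G$, the first preserving $E'$ along $\del M$. (On a collar, take a direct sum of connections on extensions of $E'$ and $E'^\perp$.) For a differential operator $P$, let $|P|_k$ be one plus the $C^k$-norm of its coefficients. These quantities also satisfy (\ref{interp}).

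\begin{thm}\label{criterion}
Let $P$ range over a set of first-order differential operators $C^\infty(E)\to C^\infty(G)$. Suppose that, with constants independent of $P$:
\begin{itemize}
\item[1)] $|P|_2\le C$, and $|w|\le C|\sigma(P,dr)w|$ for all $w\in E|_{\del M}$;
\item[2)] $\|u\|\le C\|Pu\|$ for all $u\in\mcD$;
\item[3)] for each real vector field $\xi$ tangent to $\del M$,
\[
|(\nabla_\xi u,v)|\le C_\xi\|Pu\|\,\|Pv\|\qquad\forall u,v\in\mcD .
\]
\end{itemize}
Then for every $f\in C^\infty(E)$ there is a $u\in\mcD$ with
\begin{equation}\label{weak}
(Pu,Pv)=(f,v)\qquad\forall v\in\mcD .
\end{equation}
With constants independent of $P$, it satisfies $\|u\|\le C\|f\|$ and, for all $m\ge1$,
\begin{equation}\label{apriori}
\|u\|_m\le C_m\big(\|f\|_{m-1}+|P|_{m+2}\|f\|\big).
\end{equation}
\end{thm}

The proof takes three lemmas. Fix $f\in C^\infty(E)$ and let $W$ be the closure of $\mcD$ in $L^2_1$. A \textsl{weak solution} is a $u\in W$ satisfying (\ref{weak}), which then holds for all $v\in W$. Terms of lower order will be collected in
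\[
R_m:=\sum_{j=1}^m|P|_{j+2}\|u\|_{m-j},\qquad R_0:=0 .
\]
Note that $\|u\|_{m-1}+R_{m-1}\le R_m$.

\subsubsection*{Tangential derivatives}

Let $\xi$ be a real vector field tangent to $\del M$, and put $X:=\nabla_\xi+\frac12\dv\xi$ on $E$ and on $G$. The flow of $\xi$ exists for all time. Let $\tau_t$ be pull-back along this flow by parallel transport, multiplied by the square root of the Jacobian. Then $\tau_t$ is a unitary group on $L^2$, and $\frac{d}{dt}\tau_t=X\tau_t=\tau_tX$ on smooth sections. It preserves $\mcD$ and $W$, and is bounded on each $L^2_k$, locally uniformly in $t$. For $0<h\le1$ define
\[
Y=Y_h:=\frac{\tau_h-\tau_{-h}}{2h}=\frac1{2h}\int_{-h}^h\tau_tX\,dt .
\]
This operator is skew-adjoint, preserves $\mcD$ and $W$, and satisfies
\begin{equation}\label{Y}
\|Yv\|_k\le C\|v\|_{k+1},\qquad h\|Yv\|_k\le C\|v\|_k .
\end{equation}
If $v\in L^2_{k+m}$, then $Y^mv\to X^mv$ in $L^2_k$ as $h\to0$. Constants may now depend on $\xi$, but never on $h$ or $P$. Since $X$ has scalar symbol, the commutators $P^{(0)}:=P$ and $P^{(i+1)}:=[P^{(i)},X]$ are of first order, and $|P^{(i)}|_0\le C|P|_i$.

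The first lemma is the only place where condition 3) is used.

\begin{lem}\label{half}
For $v\in\mcD$ we have $h\|Yv\|^2\le C\big(\|Pv\|^2+h^2\|v\|_1^2\big)$.
\end{lem}
\begin{proof}
By unitarity and conditions 2) and 3),
\[
4h^2\|Yv\|^2=2\re(v-\tau_{2h}v,v)=-2\int_0^{2h}\re(X\tau_tv,v)\,dt\le C\int_0^{2h}\|P\tau_tv\|\,\|Pv\|\,dt .
\]
Since $\frac{d}{dt}\tau_{-t}P\tau_tv=\tau_{-t}P^{(1)}\tau_tv$, we have $\|P\tau_tv\|\le\|Pv\|+Ct\|v\|_1$. The lemma follows.
\end{proof}

\begin{lem}\label{commute}
Let $m\ge0$ and let $u\in L^2_m$ be a weak solution. Then
\[
\|PY^mu\|^2\le\re(Y^mf,Y^mu)+C\big(\|u\|_m+R_m\big)^2 .
\]
\end{lem}
\begin{proof}
For $m=0$ take $v=u$ in (\ref{weak}). Let $m\ge1$ and $Q(v,w):=(Pv,Pw)$. On sesquilinear forms $F$, define commuting operations $\alpha$ and $\beta$ by
\[
(\alpha F)(v,w):=F(Yv,w),\qquad(\beta F)(v,w):=-F(v,Yw).
\]
We claim that
\begin{equation}\label{forms}
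\big|\big((\alpha-\beta)^jQ\big)(v,w)\big|\le C|P|_j\|v\|_1\|w\|_1\qquad\forall v,w\in L^2_1 .
\end{equation}
By density we may take $v$ and $w$ smooth. Put $F'(v,w):=F(Xv,w)+F(v,Xw)$. The fundamental theorem of calculus gives
\[
\big((\alpha-\beta)F\big)(v,w)=\frac1{2h}\int_0^h\big(F'(\tau_tv,\tau_{t-h}w)+F'(\tau_{t-h}v,\tau_tw)\big)\,dt .
\]
Iterating, $((\alpha-\beta)^jQ)(v,w)$ is an average of values $Q^{(j)}(\tau_sv,\tau_tw)$ with $|s|,|t|\le j$, where $Q^{(j)}$ is $Q$ with $j$ primes. Because $X$ is skew-symmetric on $G$,
\[
Q^{(j)}(v,w)=\sum_{i=0}^j\binom ji(P^{(i)}v,P^{(j-i)}w).
\]
By (\ref{interp}) and condition 1), $|P|_i|P|_{j-i}\le C|P|_j$. This proves (\ref{forms}).

Taking $v=Y^{2m}u$ in (\ref{weak}) gives $Q(u,Y^{2m}u)=(-1)^m(Y^mf,Y^mu)$. Since $Q$ is Hermitian,
\begin{equation}\label{square}
\big((\alpha^m-\beta^m)^2Q\big)(u,u)=2(-1)^m\big(\re(Y^mf,Y^mu)-\|PY^mu\|^2\big).
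\end{equation}
Now $(\alpha^m-\beta^m)^2$ is $(\alpha-\beta)^2$ times a homogeneous polynomial of degree $2m-2$, each monomial of which is divisible by $\alpha^{m-1}$ or by $\beta^{m-1}$. Expand the remaining factor in $\alpha-\beta$ and $\beta$ in the first case, and in $\alpha-\beta$ and $\alpha$ in the second. This writes $(\alpha^m-\beta^m)^2$ as a linear combination of
\[
(\alpha-\beta)^{j+2}\alpha^{m-1}\beta^{m-1-j}\quad\text{and}\quad(\alpha-\beta)^{j+2}\beta^{m-1}\alpha^{m-1-j},\qquad0\le j\le m-1 .
\]
By (\ref{forms}) and (\ref{Y}), each of these contributes to (\ref{square}) at most
\[
C|P|_{j+2}\|Y^{m-1}u\|_1\|Y^{m-1-j}u\|_1\le C|P|_{j+2}\|u\|_m\|u\|_{m-j}\le C\big(\|u\|_m+R_m\big)^2 .\qedhere
\]
\end{proof}

\subsubsection*{Normal derivatives}

The remaining derivatives are recovered from the equation in the usual way.

\begin{lem}\label{normal}
For each $m\ge1$ there is a finite set $\mathcal X_m$ of operators $X$ as above, independent of $P$, with the following property. Let $u\in L^2_{m-1}$ be a weak solution such that the distributions $X^mu$ and $PX^{m-1}u$ lie in $L^2$ for all $X\in\mathcal X_m$. Then $u\in L^2_m$ and
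\[
\|u\|_m\le C\sum_{X\in\mathcal X_m}\big(\|X^mu\|+\|PX^{m-1}u\|\big)+C\|f\|_{m-1}+CR_m .
\]
\end{lem}
\begin{proof}
Cover $M$ by finitely many charts $U$, each relatively compact in a larger chart on which the bundles are trivial. Use coordinates $x'$ on interior charts and $(x',r)$ on boundary charts, and write $\del'$ for derivatives in $x'$. By condition 1), we can choose the boundary charts so that $\sigma:=\sigma(P,dr)$ is injective on them, uniformly in $P$. Call a term \textsl{controlled} if it lies in $L^2(U)$ with norm bounded by the right side above.

For a constant real vector $c$, a cut-off extends $c\cdot\del'$ from $U$ to a vector field tangent to $\del M$. The associated $X$ satisfies $X^j=(c\cdot\del')^j$ on $U$, up to terms of lower order that do not involve $P$. The $j$-th powers of linear forms span the homogeneous polynomials of degree $j$. Choose finitely many $c$ that achieve this for $j=m-1$ and $j=m$, and let $\mathcal X_m$ consist of the resulting operators, for all charts.

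Then all derivatives of order $m$ in $x'$ are controlled, which settles the interior charts. On a boundary chart, $PX^{m-1}u$ equals $\sigma\del_r(c\cdot\del')^{m-1}u$ up to controlled terms. So the derivatives of order $m$ that contain one $\del_r$ are controlled too.

For $m\ge2$, use that $f=P_f^*Pu=\sum_{|\nu|\le2}A_\nu\del^\nu u$ in the interior, where $|A_\nu|_j\le C|P|_{j+1}$ by (\ref{interp}). Apply $\del^\gamma$ with $|\gamma|=m-2$. A term with $m-j$ derivatives on $u$ has at most $j$ on $A_\nu$, so the terms with $j\ge1$ are bounded by $CR_m$. Hence $\sum_{|\nu|=2}A_\nu\del^{\nu+\gamma}u$ is controlled. Its coefficients are bounded, and that of $\del_r^2\del^\gamma u$ is $-\sigma^*\sigma$, which is uniformly invertible. Induction on the number of $r$-derivatives finishes the proof.
\end{proof}

\begin{proof}[Proof of Thm.\ref{criterion}]
\textsl{The estimate.} Suppose that $u\in\mcD$ solves (\ref{weak}). Then $\|u\|^2\le C\|Pu\|^2=C(f,u)$, so $\|u\|\le C\|f\|$. Fix $m\ge1$ and $X\in\mathcal X_m$. Apply Lem.\ref{half} to $v=Y^mu$, for which $h\|v\|_1\le C\|u\|_m$ by (\ref{Y}). Together with Lem.\ref{commute} this gives
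\begin{equation}\label{key}
h\|Y_h^{m+1}u\|^2\le C\re(Y_h^mf,Y_h^mu)+C'\big(\|u\|_m+R_m\big)^2 .
\end{equation}
We integrate (\ref{key}) over $0<h<\eta$, where $\eta\le1$ will be chosen below. By Stone's theorem $\tau_t=e^{itA}$, where $A$ is self-adjoint and equals $-iX$ on smooth sections. So $Y_h=ih^{-1}\sin(hA)$. For $s\in\R$, the substitution $t=h|s|$ gives
\begin{align*}
\int_0^\eta h\Big(\frac{\sin hs}{h}\Big)^{2m+2}dh&=s^{2m}\int_0^{\eta|s|}\frac{\sin^{2m+2}t}{t^{2m+1}}\,dt\ \ge\ c_m\big(s^{2m}-\eta^{-2m}\big),\\
\int_0^\eta\Big(\frac{\sin hs}{h}\Big)^{2m}dh&=|s|^{2m-1}\int_0^{\eta|s|}\frac{\sin^{2m}t}{t^{2m}}\,dt\ \le\ C|s|^{m-1}|s|^m .
\end{align*}
In the first line $c_m>0$ is the $t$-integral over $[0,1]$, and the inequality is trivial for $\eta|s|<1$. Represent $A$ as a multiplication operator and apply Cauchy--Schwarz to the term containing $f$. The integral of (\ref{key}) then yields
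\[
\|X^mu\|^2\le C\|X^{m-1}f\|\,\|X^mu\|+C\eta\big(\|u\|_m+R_m\big)^2+\eta^{-2m}\|u\|^2,
\]
with $C$ independent of $\eta$. Next, Lem.\ref{commute} for $m-1$ gives, as $h\to0$,
\[
\|PX^{m-1}u\|^2\le C\|f\|_{m-1}\|u\|_{m-1}+CR_m^2 .
\]
Inserting both bounds into Lem.\ref{normal}, we obtain
\[
\|u\|_m^2\le C\eta\|u\|_m^2+C\|f\|_{m-1}^2+C\eta^{-2m}R_m^2 .
\]
Fix $\eta$ with $C\eta\le\frac12$, so that $\|u\|_m\le C(\|f\|_{m-1}+R_m)$. Finally, (\ref{interp}) and $|P|_2\le C$ give
\[
|P|_{j+2}\|u\|_{m-j}\le C\big(|P|_{m+2}\|u\|\big)^{j/m}\|u\|_m^{1-j/m},\qquad1\le j\le m .
\]
By Young's inequality, $R_m$ is at most an arbitrarily small multiple of $\|u\|_m$ plus a multiple of $|P|_{m+2}\|u\|$. This proves (\ref{apriori}).

\textsl{Existence.} The operators $P_\delta:=(P,\delta\nabla)$, for $0<\delta\le1$, satisfy conditions 1)--3) with constants independent of $\delta$. On $W$ the norm $\|P_\delta(\cdot)\|$ is equivalent to $\|\cdot\|_1$, so the Riesz theorem provides a weak solution $u_\delta$ for $P_\delta$.

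Suppose that $u_\delta\in L^2_m$ for some $m\ge1$. By Lem.\ref{commute}, $Y^mu_\delta$ stays bounded in $L^2_1$ as $h\to0$. Hence $X^mu_\delta\in L^2_1$ for every $X$, and Lem.\ref{normal} gives $u_\delta\in L^2_{m+1}$. So $u_\delta$ is smooth, and it lies in $\mcD$ because the trace is continuous on $L^2_1$.

The first part of the proof now bounds each norm $\|u_\delta\|_m$ uniformly in $\delta$. Along some sequence $\delta\to0$, the $u_\delta$ therefore converge in $C^\infty$ to a solution $u\in\mcD$ of (\ref{weak}).
\end{proof}

\subsection{Dependence of the Neumann operators on the parameter}

We return to $E=\Lambda^qL^*\otimes V$. Assume that the family satisfies elliptic regularity on $B$ and that $L_\ve$ is elliptic for all $\ve\in B$. Put $B_0:=\{\ve\in B\mid\mcH_\ve=0\}$.

\begin{prop}\label{uniform}
Each $\ve_*\in B_0$ has a neighbourhood on which $\mcH_\ve=0$ and (\ref{est2}) holds.
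\end{prop}
\begin{proof}
By (\ref{est1}), it suffices to bound the lowest eigenvalue of $\square_\ve$ away from zero near $\ve_*$. If this fails, there are $\ve_j\to\ve_*$ and unit eigenvectors $\vp_j$ of $\square_{\ve_j}$ with eigenvalues $\lambda_j\to0$. Since $\vp_j=(1+\lambda_j)T_{\ve_j}\vp_j$, Def.\ref{regular} shows that the $\vp_j$ are bounded in every $L^2_k$ and that $\vp_j\in\mcD_{\ve_j}$. A subsequence converges in $C^\infty$ to a unit vector $\vp\in\mcD_{\ve_*}$, and $\|d_{\ve_*}\vp\|^2+\|d_{\ve_*}^*\vp\|^2=\lim\lambda_j=0$. So $\vp\in\mcH_{\ve_*}$, a contradiction.
\end{proof}

\begin{prop}\label{smooth}
The map $B_0\times C^\infty(E)\to C^\infty(E)$ given by $(\ve,f)\mapsto N_\ve f$ is smooth.
\end{prop}
\begin{proof}
Combine the two boundary conditions into the operator
\[
\Gamma_\ve\vp:=|\theta|^{-2}(e\iota\vp+\iota d_\ve\vp)\big|_{\del M}.
\]
The first summand is $(1-p)\vp$ and the second lies in $\Ker\iota=\im p$. So $\Ker\Gamma_\ve$ is the space (\ref{domain}).

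Let $g\mapsto\tilde g$ be a continuous linear extension operator from $\del M$ to $M$. Then $g-\Gamma_\ve\tilde g$ takes values in $\im p$, and $\Gamma_\ve(r\vp)=p\vp|_{\del M}$ for all $\vp$. Hence $S_\ve g:=\tilde g+r\,(g-\Gamma_\ve\tilde g)^\sim$ is a right inverse of $\Gamma_\ve$. It follows that for $\ve\in B_0$ the map
\[
\Phi_\ve:=(\Delta_\ve,\Gamma_\ve):C^\infty(E)\to C^\infty(E)\oplus C^\infty(E|_{\del M})
\]
is bijective, with inverse $\Psi_\ve(f,g)=S_\ve g+N_\ve(f-\Delta_\ve S_\ve g)$.

These spaces do not depend on $\ve$. The map $(\ve,\vp)\mapsto\Phi_\ve\vp$ is smooth, because it consists of differential operators and restriction to $\del M$. By Prop.\ref{uniform}, the $\Psi_\ve$ are equicontinuous along any convergent sequence in $B_0$. The identity
\[
\Psi_{\ve'}-\Psi_\ve=-\Psi_{\ve'}(\Phi_{\ve'}-\Phi_\ve)\Psi_\ve
\]
now shows that $\Psi$ is jointly continuous. It then shows that $\Psi$ has the directional derivatives $-\Psi_\ve\dot\Phi_\ve\Psi_\ve$ in $\ve$, where $\dot\Phi_\ve$ is the corresponding derivative of $\Phi_\ve$. By this formula, $\Psi$ is $C^{k+1}$ whenever it is $C^k$. So $\Psi$ is smooth, and $N_\ve f=\Psi_\ve(f,0)$.
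\end{proof}

\section{Proof of the main result}

Let $L_0$ be elliptic and $q$-convex. It remains to verify Def.\ref{regular} on some neighbourhood $B$ of $0$, which we will shrink finitely many times. Fix a unitary connection $\nabla$ on $\Lambda^\bullet L^*\otimes V$ and define the norm $\mcE_\ve$ by
\[
\mcE_\ve(\vp)^2:=\|\vp\|^2+\|\rho_\ve^*\nabla\vp\|^2+\int_{\del M}|\vp|^2 .
\]
For a bundle endomorphism $g$ we have $\mcE(g\vp)\le C|g|_1\,\mcE(\vp)$.

The bundle map $\hat\rho_\ve:L\oplus\overline L\to TM_\C$ given by $(y,z)\mapsto\rho_\ve y+\overline{\rho_\ve z}$ is onto for $\ve=0$, hence for $\ve\in B$. Its right inverse $\hat\rho^*(\hat\rho\hat\rho^*)^{-1}$ and the orthogonal projection onto its kernel depend continuously on $\ve$. We may assume that these two maps and $\rho_\ve$ are bounded in $C^1$ on $B$.

\begin{lem}\label{parts}
Let $Z=\rho y+\overline{\rho z}$ with $y,z\in C^\infty(L)$. For all smooth $\vp$ and $\psi$,
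\begin{equation}\label{ibp}
\Big|(\nabla_Z\vp,\psi)-\int_{\del M}\overline{\theta(z)}\,\langle\vp,\psi\rangle\Big|\le C\big(|y|_1+|z|_1\big)\big(\mcE(\vp)\|\psi\|+\|\vp\|\,\mcE(\psi)\big).
\end{equation}
Consequently, every vector field $Z$ satisfies
\begin{equation}\label{bilinear}
|(\nabla_Z\vp,\psi)|\le C|Z|_1\,\mcE(\vp)\,\mcE(\psi).
\end{equation}
\end{lem}
\begin{proof}
By the divergence theorem, the difference in (\ref{ibp}) equals
\[
(\nabla_{\rho y}\vp,\psi)-\big(\vp,\nabla_{\rho z}\psi+\dv(\rho z)\psi\big).
\]
For (\ref{bilinear}), obtain $(y,z)$ from $Z$ using the right inverse of $\hat\rho$.
\end{proof}

\begin{prop}[Basic estimate]\label{basic}
For $B$ small enough, $\mcE_\ve(\vp)^2\le CQ_\ve(\vp,\vp)$ for all $\ve\in B$ and $\vp\in\mcD_\ve$.
\end{prop}
\begin{proof}
Multiplication by a fixed function preserves $\mcD_\ve$ and is bounded for $Q_\ve$. By a partition of unity, it therefore suffices to treat $\vp$ supported in a small neighbourhood $U$ of a given point $x$, with $U$ and $B$ depending on $x$. Put $\Theta:=Q(\vp,\vp)+\mcE(\vp)\|\vp\|$. Since $\|\vp\|^2\le Q(\vp,\vp)$, it is enough to show that $\mcE(\vp)^2\le C\Theta$.

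Choose a unitary frame of $V$ near $x$, and a unitary frame $w_1,\dots,w_l$ of $L$ that depends continuously on $\ve$. If $x$ is interior, take $U$ disjoint from $\del M$. If $x\in\del M$, arrange by Gram--Schmidt that $\theta_\ve(w_i)=0$ for $i<l$. If $x$ is non-elliptic for $L_0$, arrange also that $\Lev_x(w_i,w_j)=\lambda_i\delta_{ij}$ for $i,j<l$ at $\ve=0$.

Let $v_i:=\rho w_i$ act on the components of sections, with formal adjoint $v_i^*=-\bar v_i-\dv\bar v_i$. Let $\iota_i$ be contraction with $w_i$ and $e_i$ its adjoint. These are constant matrices with $\iota_je_i+e_i\iota_j=\delta_{ij}$, and the boundary condition reads $\iota_l\vp|_{\del M}=0$. Up to uniformly bounded terms of order zero,
\[
v_i=\nabla_{v_i},\qquad[v_i,v_j^*]=\nabla_{[\bar v_j,v_i]},\qquad d_\ve=\sum_ie_iv_i,\qquad d^*_{\ve,f}=\sum_i\iota_iv_i^* .
\]
The anticommutation relation and integration by parts give
\begin{align*}
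\Big\|\sum_ie_iv_i\vp\Big\|^2+\Big\|\sum_i\iota_iv_i^*\vp\Big\|^2
&=\sum_i\|v_i\vp\|^2+\sum_{i,j}\Big((v_j^*\iota_j\vp,v_i^*\iota_i\vp)-(v_i\iota_j\vp,v_j\iota_i\vp)\Big)\\
&=\sum_i\|v_i\vp\|^2+\sum_{i,j}\big([v_i,v_j^*]\iota_j\vp,\iota_i\vp\big).
\end{align*}
The boundary integrands in the last step are $dr(v_i)\langle v_j^*\iota_j\vp,\iota_i\vp\rangle$ and $dr(\bar v_j)\langle v_i\iota_j\vp,\iota_i\vp\rangle$. They vanish because on $\del M$ we have $\iota_l\vp=0$, and $dr(v_i)=0$ and $v_i\iota_l\vp=0$ for $i<l$.

Use the right inverse of $\hat\rho$ to write $[\bar v_j,v_i]=\rho y_{ij}+\overline{\rho z_{ij}}$, and set $c_{ij}:=\overline{\theta(z_{ij})}$. Then (\ref{ibp}) yields
\begin{equation}\label{morrey}
\sum_i\|v_i\vp\|^2+\re\int_{\del M}\sum_{i,j<l}c_{ij}\langle\iota_j\vp,\iota_i\vp\rangle\le C\Theta .
\end{equation}
As the $c_{ij}$ are bounded, it only remains to prove
\begin{equation}\label{goal}
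\int_{\del M}|\vp|^2\le C\Theta .
\end{equation}
This is trivial if $x$ is interior.

Suppose that $x$ is elliptic for $L_0$. Extend the pair of Lem.\ref{levi}\,i) to a section and project it onto $\Ker\hat\rho_\ve$. The result $(y,z)$ satisfies $\re\theta(z)\ge\frac12$ on $U$ if $U$ and $B$ are small. Now (\ref{ibp}) with $Z=0$ and $\psi=\vp$ gives (\ref{goal}).

Suppose that $x$ is non-elliptic for $L_0$. For $i<l$ the field $v_i$ is tangent to $\del M$, so by (\ref{ibp})
\[
0\le\|v_i^*\vp\|^2=\|v_i\vp\|^2+([v_i,v_i^*]\vp,\vp)\le\|v_i\vp\|^2+\re\int_{\del M}c_{ii}|\vp|^2+C\Theta .
\]
Inserting this into (\ref{morrey}) for those $i$ with $\lambda_i<0$, we find
\[
\int_{\del M}\re\Big(\sum_{i,j<l}c_{ij}\langle\iota_j\vp,\iota_i\vp\rangle-\sum_{\lambda_i<0}c_{ii}|\vp|^2\Big)\le C\Theta .
\]
At the point $x$ and for $\ve=0$, Lem.\ref{levi}\,ii) gives $c_{ij}=\lambda_i\delta_{ij}$. There the integrand, as a quadratic form on $\Ker\iota_l$, is
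\[
\sum_{I\subset\{1,\dots,l-1\},\ |I|=q}\Big(\sum_{i\in I,\ \lambda_i>0}\lambda_i+\sum_{i\notin I,\ \lambda_i<0}|\lambda_i|\Big)|\vp_I|^2,
\]
where the $\vp_I$ are the $V$-valued components of $\vp$. If at least $l-q$ eigenvalues are positive, every $I$ contains the index of one of them. If at least $q+1$ are negative, every $I$ omits the index of one of them. So the form is positive definite. It stays uniformly so on $U\times B$ when these are small, and (\ref{goal}) follows.
\end{proof}

\begin{proof}[Proof of Thm.\ref{main}]
We first make the boundary condition independent of $\ve$. Let $\chi$ be a cut-off function equal to $1$ on $\del M$ and supported where $\theta_0\neq0$, and put
\[
\kappa_\ve:=1+\chi\,(p_\ve-p_0).
\]
For $B$ small, this is an automorphism of $E$ which is bounded in $C^1$ together with its inverse. Along $\del M$ it maps $\Ker\iota_0$ into $\Ker\iota_\ve$, and onto it because the ranks agree. Thus $\kappa_\ve\mcD_0=\mcD_\ve$. Define
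\[
P_\ve u:=\big(\kappa_\ve u,\ d_\ve\kappa_\ve u,\ d^*_{\ve,f}\kappa_\ve u\big),
\]
so that $(P_\ve u,P_\ve v)=Q_\ve(\kappa_\ve u,\kappa_\ve v)$ on $\mcD_0$. The coefficients of $P_\ve$ are smooth functions of the $(b+1)$-jet of $\ve$. With $a:=b+4$, (\ref{moser}) therefore gives
\begin{equation}\label{coeff}
|P_\ve|_{k+3}+|\kappa_\ve|_{k+1}\le C(1+|\ve|_{k+a}).
\end{equation}

We check the conditions of Thm.\ref{criterion} with $\mcD=\mcD_0$, assuming as we may that $|\ve|_a<1$ on $B$. Condition 1) follows from (\ref{coeff}) and from $|\sigma(P_\ve,dr)w|=|\theta_\ve|\,|\kappa_\ve w|$, which is a consequence of (\ref{green}). Condition 2) is clear, and it makes condition 3) independent of the choice of connection. For $u\in\mcD_0$, Prop.\ref{basic} gives
\[
\mcE_\ve(u)\le C\mcE_\ve(\kappa_\ve u)\le C\|P_\ve u\|,
\]
so condition 3) follows from (\ref{bilinear}).

Given $f\in C^\infty(E)$, let $u\in\mcD_0$ be the solution that Thm.\ref{criterion} provides for the right-hand side $\kappa_\ve^*f$. Then $\kappa_\ve u\in\mcD_\ve$ and $Q_\ve(\kappa_\ve u,\psi)=(f,\psi)$ for all $\psi\in\mcD_\ve$. Hence $T_\ve f=\kappa_\ve u$. By (\ref{moser}), (\ref{apriori}), (\ref{coeff}) and $\|u\|\le C\|f\|$,
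\[
\|T_\ve f\|_{k+1}\le C\big(\|\kappa_\ve^*f\|_k+(|P_\ve|_{k+3}+|\kappa_\ve|_{k+1})\|f\|\big)\le C\big(\|f\|_k+|\ve|_{k+a}\|f\|\big).
\]
So the family satisfies elliptic regularity in degree $q$, on a neighbourhood $B$ that does not depend on $k$. Parts 1)--3) now follow from Prop.\ref{hodge}, and part 4) from Prop.\ref{uniform} with $\ve_*=0$. Part 5) follows from Prop.\ref{complex} and Prop.\ref{smooth}, since $\psi_\ve=d^*_{\ve,f}N_\ve\vp_\ve$.
\end{proof}

\begin{rem}
The argument is global, as is Thm.\ref{main}. We have not reproved the localized estimates that serve as an intermediate step in \cite{FK,LD}.
\end{rem}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{BCL} M.~Bailey, G.~R.~Cavalcanti and J.~L.~van der Leer Dur\'an, \emph{A neighbourhood theorem for submanifolds in generalized complex geometry}, arXiv:1906.12069.

\bibitem{Ca} L.~Capogna, \emph{Regularity of quasi-linear equations in the Heisenberg group}, Comm. Pure Appl. Math. \textbf{50} (1997), 867--889.

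\bibitem{DL} S.~Donaldson and F.~Lehmann, \emph{Calabi--Yau threefolds with boundary}, arXiv:2403.15184.

\bibitem{FK} G.~B.~Folland and J.~J.~Kohn, \emph{The Neumann problem for the Cauchy--Riemann complex}, Annals of Mathematics Studies 75, Princeton University Press, 1972.

\bibitem{Ha77} R.~S.~Hamilton, \emph{Deformation of complex structures on manifolds with boundary. I. The stable case}, J. Differential Geom. \textbf{12} (1977), 1--45.

\bibitem{Ha79} R.~S.~Hamilton, \emph{Deformation of complex structures on manifolds with boundary. II. Families of noncoercive boundary value problems}, J. Differential Geom. \textbf{14} (1979), 409--473.

\bibitem{Ha82} R.~S.~Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 65--222.

\bibitem{Ho65} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

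\bibitem{Ho67} L.~H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem{KS} K.~Kodaira and D.~C.~Spencer, \emph{On deformations of complex analytic structures. III. Stability theorems for complex structures}, Ann. of Math. \textbf{71} (1960), 43--76.

\bibitem{Ko} J.~J.~Kohn, \emph{Harmonic integrals on strongly pseudo-convex manifolds. I, II}, Ann. of Math. \textbf{78} (1963), 112--148, and \textbf{79} (1964), 450--472.

\bibitem{KN} J.~J.~Kohn and L.~Nirenberg, \emph{Non-coercive boundary value problems}, Comm. Pure Appl. Math. \textbf{18} (1965), 443--492.

\bibitem{LD} J.~L.~van der Leer Dur\'an, \emph{Hodge decompositions for Lie algebroids on manifolds with boundary}, arXiv:1804.04113.

\bibitem{Mo} C.~B.~Morrey, \emph{The analytic embedding of abstract real-analytic manifolds}, Ann. of Math. \textbf{68} (1958), 159--201.

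\bibitem{Ni} L.~Nirenberg, \emph{Remarks on strongly elliptic partial differential equations}, Comm. Pure Appl. Math. \textbf{8} (1955), 649--675.

\bibitem{Up} P.~Upadrashta, \emph{Uniform compactness in a family of $\bar\partial$-Neumann problems}, arXiv:2611.20249.

\end{thebibliography}

\end{document}
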